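\documentclass[reqno,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{theoext}{Theorem}
\renewcommand{\thetheoext}{\Alph{theoext}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\textup{d}}
\newcommand{\dig}[1]{\langle #1\rangle}
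\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{On the values of $G$-functions with small denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Rivoal proved that a real value $\xi$ of a $G$-function at an
algebraic point is always of the form $f(1)$, for a $G$-function
$f\in\Q[[z]]$ whose radius of convergence exceeds any given $R>1$. We show that
the common denominator of the first $n$ coefficients of $f$ can be made
$O(D^n)$, for any prescribed $D>R$. This is optimal: for irrational $\xi$, no
$D\le R$ is possible. The construction extends to any finite set of non-zero
algebraic points. For periods we obtain integer coefficients: after division by
a power of $\pi$, every real period is the value at $1/2$ of a $G$-function in
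$\Z[[z]]$ whose radius of convergence is as close to $1$ as we wish. It follows
that every real quotient of values of $G$-functions has Ap\'ery-like
approximations arbitrarily near the threshold at which they would prove its
irrationality.
\end{abstract}

\section{Introduction}

We ask how economically a value of a $G$-function can be written as the sum of a
series. Two quantities compete, the speed of convergence and the growth of the
denominators, and we determine exactly which combinations are possible. We view
$\Qbar$ as a subfield of $\C$, and refer to \cite{andre,dgs} for the general
theory.

\begin{defi}
A series $\sum_{n\ge0}a_nz^n\in\Qbar[[z]]$ is a $G$-function if it is annihilated
by a non-zero element of $\Qbar(z)[\dd/\dd z]$ and if, for some $C$ and all $n$,
the moduli of the conjugates of $a_n$ and the least common denominator of
$a_0,\ldots,a_n$ are at most $C^{n+1}$. We write $\GG$ for the set of finite
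values taken at algebraic points by analytic continuations of $G$-functions.
\end{defi}

\begin{defi}
For $f=\sum_{n\ge0}a_nz^n\in\Q(i)[[z]]$, let $\rad(f)$ be the radius of
convergence of $f$, let $d_n(f)$ be the least positive integer such that
$d_n(f)a_m\in\Z[i]$ for all $m\le n$, and put
$$\den(f)=\limsup_{n\to\infty}d_n(f)^{1/n}.$$
The same notation applies to matrices of series.
\end{defi}

The main theorem of Fischler and Rivoal \cite[Theorem 1]{FR14} shows that $\GG$
is a $\Qbar$-algebra, stable under complex conjugation, with the following
property.

\begin{theoext}[Fischler, Rivoal]\label{theo:FR}
For any $\xi\in\GG\cap\R$ and any $R\ge1$, there is a $G$-function
$f\in\Q[[z]]$ such that $\rad(f)>R$ and $f(1)=\xi$.
\end{theoext}

This statement says nothing about $\den(f)$, which is the decisive quantity in
Diophantine applications. Later work has dealt with the analogue for arbitrary
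holonomic functions \cite{HK}, with the denominators of a \emph{given}
$G$-function \cite{FR17}, with the filtration of $\GG$ by the power of
$\lcm(1,\ldots,n)$ in the denominators \cite{FR19}, and with interpolation by
$E$-functions \cite{FR26}. As far as we know, no bound for $\den(f)$ in terms of
$R$ alone has been obtained. Our first result is the best possible one.

\begin{theo}\label{theo:1}
Let $\xi\in\GG$ be a real irrational number, and let $R>1$ and $D\ge1$ be real
numbers. The following assertions are equivalent:
\begin{enumerate}
\item[$(i)$] There is a $G$-function $f\in\Q[[z]]$ such that $f(1)=\xi$,
$\rad(f)\ge R$ and $\den(f)\le D$.
\item[$(ii)$] We have $D>R$.
\end{enumerate}
\end{theo}

For comparison, the series $\log2=\sum_{n\geq1}1/(n2^n)$ has $R=2$ and $D=2e$.
Grouping or spacing out its terms raises $R$ and $D$ to a common power, and does
not bring $\log D/\log R$ any nearer to~$1$.

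The existence part holds at arbitrary algebraic points, even if some of them are
Galois conjugates. We call \emph{datum} a family $(\xi_\alpha)_{\alpha\in\Sigma}$
of complex numbers, where $\Sigma\subset\Qbar\setminus\{0\}$ is finite, non-empty
and stable under complex conjugation, and
$\xi_{\overline\alpha}=\overline{\xi_\alpha}$ for all $\alpha$. We put
$\rho_\Sigma=\max_{\alpha\in\Sigma}|\alpha|$.

\begin{theo}\label{theo:2}
Let $(\xi_\alpha)_{\alpha\in\Sigma}$ be a datum with values in $\GG$. Let
$D>R\ge1$, with $R>\rho_\Sigma$. Then there is a $G$-function $f\in\Q[[z]]$ such
that
$$\rad(f)>R,\qquad\den(f)<D,\qquad
f(\alpha)=\xi_\alpha\ \text{ for all }\alpha\in\Sigma.$$
\end{theo}

With $R=1$ we see that, inside the unit disk, $G$-functions of arbitrarily small
size (in the sense of \cite{andre}) already take all possible values. One would
then like to remove the denominators altogether. We do this, up to a power of
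$\pi$, for the ring $\calP$ of periods \cite{KZ}; recall that conjecturally
$\GG=\calP[1/\pi]$ (see \cite[\S2.2]{FR14}). For $n\ge1$, let $\calP_n$ be the set
of integrals $\int_{[0,1]^n}h(t)\,\dd t$, where $h$ is holomorphic near $[0,1]^n$
and algebraic over $\Q(t_1,\ldots,t_n)$.

\begin{theo}\label{theo:3}
Let $(\xi_\alpha)_{\alpha\in\Sigma}$ be a datum with values in $\calP[1/\pi]$ and
$\rho_\Sigma<1$. There is an integer $k_0$ such that, for any integer $k\ge k_0$
and any $r\in(\rho_\Sigma,1)$, some $G$-function $f\in\Z[[z]]$ satisfies
$$\rad(f)\ge r,\qquad
f(\alpha)=\xi_\alpha/\pi^k\ \text{ for all }\alpha\in\Sigma.$$
If all $\xi_\alpha$ belong to $\calP_n$, one can take $k_0=n$.
\end{theo}

Finally we obtain a quantitative form of \cite[Theorem 2]{FR14}, in which no
bound on the denominators is given.

\begin{theo}\label{theo:4}
Let $\xi$ be a non-zero real number.
\begin{enumerate}
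\item[$(i)$] Assume that $\xi$ is a quotient of elements of $\GG$, and let
$D>R>1$. There are $G$-functions $A=\sum a_nz^n$ and $B=\sum b_nz^n$ in $\Q[[z]]$
such that $\rad(A)=\rad(B)=1$, $\rad(A-\xi B)>R$, and $a_0,b_0,\ldots,a_n,b_n$
have a common denominator $\le D^n$ for all large $n$.
\item[$(ii)$] Assume that $\xi$ is a quotient of periods, and let $\eps>0$. There
are sequences of \emph{integers} $(a_n)$ and $(b_n)$, whose generating series are
$G$-functions, such that $b_n/2^n$ has a finite non-zero limit and
$|b_n\xi-a_n|\le(1+\eps)^n$ for all large $n$.
\end{enumerate}
\end{theo}

\begin{Remarks}
a) Theorems \ref{theo:1} and \ref{theo:2} are unconditional. We use neither the
Bombieri--Dwork conjecture nor the conjectural shape of denominators studied in
\cite{FR17}.

b) For $s\ge2$ we have
$(1-2^{1-s})\zeta(s)=\int_{[0,1]^s}\dd t/(1+t_1\cdots t_s)$. Hence
$\zeta(s)/\pi^s=f(1/2)$ for a $G$-function $f\in\Z[[z]]$ with $\rad(f)\ge0.99$.
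More generally, Theorem \ref{theo:3} yields $\calP[1/\pi]\subset\GG_0[\pi]$, where
$\GG_0$ is the ring, introduced in \cite{FR19}, of values of globally bounded
$G$-functions inside their disk of convergence. In the opposite direction, it is
classical that diagonals of rational functions are period integrals up to a power
of $\pi$ (see \cite[\S5.3]{melczer}).

c) The bound $r<1$ in Theorem \ref{theo:3} is also optimal, since a $G$-function
$f\in\Z[[z]]$ with $\rad(f)\geq1$ is a rational function. Theorem \ref{theo:4}
does not prove any number to be irrational; see \S\ref{sec:persp}.
\end{Remarks}

The heart of the matter is to write $\xi=g(1/b)$, for a given integer $b\ge2$,
with $\rad(g)$ and $\den(g)$ both close to $1$. As in \cite{FR14}, we continue the
solutions of a differential system along a path in small steps, here about $b^N$
of them. In each step we replace the numbers involved by the generating series of
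their digits in base $b$. This divides $\log\den$ by $N$. However, multiplying
$b^N$ series may multiply $\log\den$ by $N\log b$, which cancels the gain. To get
past this obstacle we first remove the largest primes from the denominators by
means of a ratio of factorials, in the manner of Chebyshev. The inverse of this
ratio is an Euler integral, and the method behind Theorem \ref{theo:3} turns it
into the value of a series with integer coefficients.

Section \ref{sec:tech} contains preliminary lemmas. The series with integer
coefficients are constructed in \S\ref{sec:int}, and the continuation argument is
carried out in \S\ref{sec:cont}. Theorems \ref{theo:1} to \ref{theo:3} are proved
in \S\ref{sec:proofs} and Theorem \ref{theo:4} in \S\ref{sec:approx}. We end in
\S\ref{sec:persp} with two questions that we leave open.

\section{Technical lemmas}\label{sec:tech}

\subsection{Holonomic series and denominators}\label{ssec:hol}

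A series in $\C[[x_1,\ldots,x_m]]$ is \emph{holonomic} if its partial derivatives
of all orders span a finite-dimensional space over $\C(x_1,\ldots,x_m)$. We use
the following results of Lipshitz \cite{lip88,lip89}.
\begin{itemize}
\item Holonomic series form a ring, which contains the algebraic series.
\item Substituting algebraic series without constant term for the variables of a
holonomic series gives a holonomic series.
\item If $\sum_nF_n(x)t^n$ and $\sum_nG_n(x)t^n$ are holonomic, so is their
Hadamard product with respect to $t$, namely $\sum_nF_n(x)G_n(x)t^n$. The same
holds for the Hadamard product with respect to all variables.
\end{itemize}
If a holonomic series lies in $\C[x][[t]]$, where $x$ and $t$ are tuples of
variables, it clearly remains holonomic after a translation of $x$.

A series $f\in\Q(i)[[z]]$ is a $G$-function if and only if it is holonomic,
$\rad(f)>0$ and $\den(f)<\infty$. Taking the real parts of the coefficients then
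gives a $G$-function $f_1\in\Q[[z]]$ with $\rad(f_1)\ge\rad(f)$ and
$d_n(f_1)\mid d_n(f)$; at a real point of the disk of convergence, $f_1$ is the
real part of $f$. Note also that $\den(f+g)$ and $\den(fg)$ are at most
$\den(f)\den(g)$. For long products we use a classical estimate.

\begin{lem}\label{lem:prod}
Let $(\delta_n)_{n\ge0}$ be positive integers with $\delta_n\mid\delta_{n+1}$. Let
$f_1,\ldots,f_k$ be square matrices of the same size over $\Q(i)[[z]]$, with
$d_n(f_j)\mid\delta_n$ for all $n$ and $j$. Then
$$\log\den(f_1\cdots f_k)\le(1+\log k)\limsup_{n\to\infty}\frac{\log\delta_n}{n}.$$
\end{lem}

\begin{proof}
If $n_1+\cdots+n_k\le n$, the $j$-th largest of the integers $n_1,\ldots,n_k\ge0$
is at most $n/j$. So $d_n(f_1\cdots f_k)$ divides
$\prod_{j=1}^k\delta_{\lfloor n/j\rfloor}$.
\end{proof}

\subsection{Newton's method for series with integer coefficients}

Fix $r\in(0,1)$ and $m\ge0$. Let $x=(x_1,\ldots,x_m)$ and
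$\Lambda=\Z[i][x_1^{\pm1},\ldots,x_m^{\pm1}]$, and let $\T^m$ be the torus
$|x_1|=\cdots=|x_m|=1$. For a Laurent polynomial $P$, we denote by $\|P\|$ the sum
of the moduli of its coefficients, and by $\deg P$ the maximum of
$|\nu_1|+\cdots+|\nu_m|$ over its monomials $x^\nu$. For $F=\sum_nF_n(x)z^n$ we put
$$\|F\|=\sum_{n\ge0}\|F_n\|\,r^n,$$
and for vectors or matrices we take the maximum over the entries.

Let $\calB=\calB_{r,m}$ be the ring of those $F\in\Lambda[[z]]$ with
$\|F\|<\infty$. It is complete, its norm is submultiplicative, and $\Lambda[z]$ is
dense in it. Each $F\in\calB$ defines a function $F(z,x)$ on
$\{|z|\le r\}\times\T^m$, bounded by $\|F\|$. Since the coefficients are Gaussian
integers, $\|F\|<1$ implies $F_0=0$. Let $\calA=\calA_{r,m}$ be the subring of
those $F\in\calB$ which are algebraic over $\Q(z,x)$ and satisfy $\deg F_n=O(n)$.
For $m=0$, rings of this kind were studied by Harbater \cite{har1,har2}. The next
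lemma is an elementary approximation theorem in the spirit of Artin's.

\begin{lem}\label{lem:newton}
Let $Y=(Y_1,\ldots,Y_s)$, $\Phi\in\calB[Y]^s$ and $y\in\calB^s$. Assume that
$\Phi(y)=0$ and that the Jacobian matrix $\Phi'(y)$ is the identity $I$. Let
$(\Phi_N)$ be a sequence in $\Lambda[z][Y]^s$, of bounded degree in $Y$, whose
coefficients tend in $\calB$ to those of $\Phi$. Then for any $\eta>0$ and any
large enough $N$ there exists $w\in\calA^s$ such that $\|w-y\|\le\eta$, and such
that $w=y$ at every point of $\{|z|\le r\}\times\T^m$ where $\Phi_N(y)$ vanishes.
If $y$ and $\Phi_N$ have real coefficients, so does $w$.
\end{lem}

\begin{proof}
Write $\calN(W)=W-\Phi_N(y+W)=\sum_\lambda c_\lambda W^\lambda$, with
$c_\lambda\in\calB^s$. The polynomial map $W-\Phi(y+W)$ has no term of degree
$\le1$. Hence, after decreasing $\eta$, we have for all large $N$
$$\|c_0\|\le\frac\eta2,\qquad
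\sum_{\lambda\ne0}|\lambda|\,\|c_\lambda\|\,\eta^{|\lambda|-1}\le\frac12 .$$
So $\calN$ maps the closed ball of radius $\eta$ of $\calB^s$ to itself, and is
$\frac12$-Lipschitz there. Let $W$ be its fixed point, obtained by iteration from
$0$, and put $w=y+W$. Then $\Phi_N(w)=0$, and the assertion on real coefficients is
clear. The specialization of $\calN$ at a point $(z,x)$ is likewise a contraction
of the ball of radius $\eta$ of $\C^s$. If $\Phi_N(y)$ vanishes at this point, then
$0$ and $W(z,x)$ are both fixed, so that $W(z,x)=0$.

It remains to see that $w\in\calA^s$. We have $\|I-\Phi_N'(w)\|\le\frac12$, hence
$\Phi_N'(w)\equiv I\bmod z$. Thus $w$ solves a square polynomial system over
$\Q(i)(z,x)$ with non-zero Jacobian determinant, and its entries are algebraic.
Write $w=\sum_nw_nz^n$. As $\Phi_N(w_0)\equiv0$ and $\Phi_N'(w_0)\equiv I$ modulo
$z$, the series $V=w-w_0$ satisfies an equation
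$$V=\sum_{2\ell+|\lambda|\ge2}c_{\ell,\lambda}\,z^\ell V^\lambda,$$
where the sum is finite and the entries of $c_{\ell,\lambda}\in\Lambda^s$ have
degree at most $\kappa$, say. We claim that $\deg w_n\le\kappa(2n-1)$ for $n\ge1$.
Indeed, the coefficient of $z^n$ in each term on the right involves only
$w_1,\ldots,w_{n-1}$, and by induction its degree is at most
$\kappa+\kappa(2(n-\ell)-|\lambda|)\le\kappa(2n-1)$.
\end{proof}

For $F\in\calB$, let $\CT(F)\in\Z[i][[z]]$ be the constant term of $F$ with respect
to $x$. It is the mean value of $F(z,\cdot)$ on $\T^m$, and $\|\CT(F)\|\le\|F\|$.

\begin{lem}\label{lem:ct}
If $F,G\in\calA$, then $\sum_{\ell\ge0}\CT(FG^\ell)\,t^\ell$ is holonomic in
$(z,t)$. In particular $\CT(F)$ is a $G$-function, with radius of convergence
$\ge r$.
\end{lem}

\begin{proof}
The series $S(z,t,x)=F/(1-tG)$ is algebraic. For some integer $\kappa$, its
coefficient of $z^nt^\ell$ has degree at most $\kappa(n+\ell+1)$ for all $n,\ell$.
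With $X=(x_1\cdots x_m)^\kappa$, it follows that $XS(Xz,Xt,x)$ is an algebraic
power series in $(z,t,x)$. Its Hadamard product with $X/((1-Xz)(1-Xt))$ is
$X\cdot\CT(S)(Xz,Xt)\in\C[x][[z,t]]$, which is therefore holonomic. Now replace
each $x_j$ with $1+x_j$, and then substitute $x=0$.
\end{proof}

\subsection{Series of digits}

Let $b\ge2$ be an integer and $r\in(1/b,1)$. For a real number $u\ge0$ we put
$$\dig u=\lfloor u\rfloor+\sum_{n\ge1}
\big(\lfloor b^nu\rfloor-b\lfloor b^{n-1}u\rfloor\big)z^n .$$
We extend this to $\C$ by $\dig{-u}=-\dig u$ and, for real $u$ and $v$, by
$\dig{u+iv}=\dig u+i\dig v$. Then $\dig u\in\calB_{r,0}$ takes the value $u$ at
$z=1/b$. If $u\in\Q(i)$, the digits are ultimately periodic and $\dig u$ is a
rational function. With $C_0=2b/(1-r)$, we have for all $u\in\C$ and all integers
$N\ge0$:
\begin{gather}
\|\dig u\|\le2|u|+C_0,\label{eq:dig1}\\
|u|<b^{-N}\ \Longrightarrow\ \dig u\in z^{N+1}\Z[i][[z]]\ \text{ and }\
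\|\dig u\|\le C_0r^N.\label{eq:dig2}
\end{gather}

\section{Algebraic functions and periods as values of integer series}\label{sec:int}

In this section $b\ge2$ and $r\in(1/b,1)$ are fixed. We say that a function on
$\T^m$ is \emph{Nash} if it extends holomorphically to a neighborhood of $\T^m$ in
$\C^m$ and is algebraic over $\Q(x)$.

\subsection{Algebraic functions on a torus}

\begin{lem}\label{lem:nash}
For any Nash function $H$ on $\T^m$ there exists $F\in\calA_{r,m}$ such that
$F(1/b,x)=H(x)$ for all $x\in\T^m$.
\end{lem}

\begin{proof}
We first find non-degenerate equations for $H$, by the argument of Artin and Mazur
\cite{AM} (see also \cite[\S8.4]{BCR}). The normalization of the domain
$\Q(i)[x^{\pm1},H]$ is finitely generated; write it as
$\Q(i)[x^{\pm1},h_1,\ldots,h_s]$ with $h_1=H$. The $h_j$ are meromorphic and
locally bounded near $\T^m$, hence holomorphic. Let $P=(P_1,\ldots,P_q)$, with
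$P_j\in\Lambda[Y]$, generate the ideal of relations satisfied by
$h=(h_1,\ldots,h_s)$ over $\Q(i)[x^{\pm1}]$. The complex scheme defined by $P$ is
normal, of pure dimension $m$. By Zariski's theorem on analytic normality, its
analytic local ring at a point $(x,h(x))$ is a domain of dimension $m$. This ring
surjects onto the local ring of the graph of $h$, which also has dimension $m$, so
the two are equal. Locally, the functions $Y_j-h_j(x)$ are thus holomorphic
combinations of $P_1,\ldots,P_q$. Hence the $q\times s$ Jacobian matrix $J=P'(h)$,
taken with respect to $Y$, has rank $s$ everywhere on $\T^m$. Denoting by $J^*$ its
conjugate transpose, the matrix $K=(J^*J)^{-1}J^*$ is real-analytic on $\T^m$ and
$KJ=I$.

A real-analytic function $\sum_\nu u_\nu x^\nu$ on $\T^m$ has exponentially
decreasing Fourier coefficients. By \eqref{eq:dig2}, the series
$\sum_\nu\dig{u_\nu}x^\nu$ converges in $\calB$, and at $z=1/b$ it gives back the
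function. Let $y$ and $\widetilde K$ be obtained from $h$ and $K$ in this way.

If $E=\sum_jE_jz^j\in\calB$ vanishes identically at $z=1/b$, then
$E/(1-bz)\in\calB$. Indeed its $n$-th coefficient is
$\sum_{j\le n}E_jb^{n-j}=-\sum_{j>n}E_jb^{n-j}$. The first expression lies in
$\Lambda$, and the second one gives $\|E/(1-bz)\|\le\|E\|/(br-1)$. So there are a
matrix $E^{(1)}$ and a vector $E^{(0)}$ over $\calB$ such that
$$\widetilde KP'(y)=I+(1-bz)E^{(1)},\qquad
\widetilde KP(y)=(1-bz)\big(E^{(0)}+E^{(1)}y\big).$$
Then $\Phi(Y)=\widetilde KP(Y)-(1-bz)(E^{(0)}+E^{(1)}Y)$ satisfies $\Phi(y)=0$ and
$\Phi'(y)=I$. Define $\Phi_N$ by the same formula, with $\widetilde K$, $E^{(0)}$
and $E^{(1)}$ truncated at order $z^N$. Since $P(h)=0$, the vector $\Phi_N(y)$
vanishes on $\{1/b\}\times\T^m$. We take for $F$ the first entry of the vector $w$
given by Lemma \ref{lem:newton}.
\end{proof}

\subsection{Integrals over a cube}

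Integration on $[0,1]$ creates denominators, whereas taking a constant term does
not. The next lemma replaces the former operation with the latter.

\begin{lem}\label{lem:archi}
There are Nash functions $\tau$ and $\omega$ on $\T^2$, with $\tau$ non-constant and
$0\le\tau\le1$, such that for any continuous function $h$ on $[0,1]$ the mean value
of $h(\tau)\,\omega$ on $\T^2$ is $\frac1\pi\int_0^1h(t)\,\dd t$.
\end{lem}

\begin{proof}
Write $x_j=e^{i\theta_j}$ and $c_j=\cos\theta_j$, and let
$\gamma=c_1+c_2+c_1c_2\ge-1$. Consider
$$v=(\sin\theta_1,\ \sin\theta_2,\ 1+c_1+c_2),$$
a map familiar from the theory of topological insulators \cite{QWZ}. A direct
computation gives $|v|^2=3+2\gamma\ge1$ and
$\det(v,\partial_{\theta_1}v,\partial_{\theta_2}v)=\gamma$. So $v/|v|$ maps $\T^2$
to the unit sphere of $\R^3$, and pulls back the area form to
$\gamma(3+2\gamma)^{-3/2}\,\dd\theta_1\wedge\dd\theta_2$. The only preimage of
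$(0,0,-1)$ is $\theta_1=\theta_2=\pi$, where $\gamma=-1$. Hence the map has degree
$-1$. By Archimedes' theorem, if $Z$ is the third coordinate on the sphere, the
integral of $h((1+Z)/2)$ with respect to area is $4\pi\int_0^1h(t)\,\dd t$. Dividing
by $4\pi^2$, we obtain the lemma with
$$\tau=\frac12+\frac{1+c_1+c_2}{2\sqrt{3+2\gamma}},\qquad
\omega=-\frac{\gamma}{(3+2\gamma)^{3/2}}.$$
\end{proof}

On $\T^{2n}$, put
$\boldsymbol\tau=(\tau(x_1,x_2),\ldots,\tau(x_{2n-1},x_{2n}))$ and
$\boldsymbol\omega=\prod_{j=1}^n\omega(x_{2j-1},x_{2j})$. By Fubini's theorem, for
any continuous function $h$ on $[0,1]^n$,
\begin{equation}\label{eq:mean}
\text{the mean value of }h(\boldsymbol\tau)\,\boldsymbol\omega\text{ on }\T^{2n}
\text{ is }\ \frac1{\pi^n}\int_{[0,1]^n}h(t)\,\dd t .
\end{equation}

\begin{prop}\label{prop:per}
For any $\xi\in\calP_n$ there is a $G$-function $g\in\Z[i][[z]]$ with
$\rad(g)\ge r$ and $g(1/b)=\xi/\pi^n$.
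\end{prop}

\begin{proof}
Write $\xi=\int_{[0,1]^n}h$ as in the definition of $\calP_n$. The components of
$\boldsymbol\tau$ are algebraically independent Nash functions, so
$H=h(\boldsymbol\tau)\,\boldsymbol\omega$ is Nash. Let $F$ be given by Lemma
\ref{lem:nash}. By Lemma \ref{lem:ct} and \eqref{eq:mean}, we may take $g=\CT(F)$.
\end{proof}

\subsection{A sequence of highly divisible series}

The series below all have the same value at $1/b$. They will serve as multipliers
which absorb denominators.

\begin{prop}\label{prop:omega}
Let $U\ge2$ be an integer. There exist $C_1>0$ and series
$\Omega_n\in\Z[i][[z]]$, $n\ge0$, such that:
\begin{enumerate}
\item[$(i)$] $\sum_{n\ge0}\Omega_n(z)t^n$ is holonomic, and
$\|\Omega_n\|\le C_1^{n+1}$;
\item[$(ii)$] $\Omega_n(1/b)=\pi^{1-U}$;
\item[$(iii)$] all coefficients of $\Omega_n$ are divisible by the integer
$n!/\lfloor n/U\rfloor!^{\,U}$.
\end{enumerate}
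\end{prop}

\begin{proof}
Let $e_\ell=(U\ell+U-1)!/\ell!^{\,U}$. These integers grow at most geometrically,
and $\sum_\ell e_\ell t^\ell$ is hypergeometric, hence holonomic. Put
$h_0=\prod_{j=1}^{U-1}t_j^{j-1}$ and $h_1=\prod_{j=1}^{U-1}t_j^j(1-t_j)$. Euler's
Beta integral gives
$$\int_{[0,1]^{U-1}}h_0h_1^\ell\,\dd t
=\prod_{j=1}^{U-1}\frac{\Gamma(j(\ell+1))\,\ell!}{\Gamma((j+1)(\ell+1))}
=\frac1{e_\ell}.$$
By Lemma \ref{lem:nash} there are $F,G\in\calA_{r,2U-2}$ which specialize at $z=1/b$
to $h_0(\boldsymbol\tau)\,\boldsymbol\omega$ and $h_1(\boldsymbol\tau)$
respectively. We define
$$\Omega_n=e_\ell\CT(FG^\ell),\qquad\text{where }\ell=\lfloor n/U\rfloor .$$
Then $(ii)$ follows from \eqref{eq:mean}, and $(iii)$ from $n\le U\ell+U-1$.
Moreover $\|\Omega_n\|\le e_\ell\|F\|\,\|G\|^\ell$, and
$$\sum_{n\ge0}\Omega_nt^n=(1+t+\cdots+t^{U-1})\sum_{\ell\ge0}e_\ell\CT(FG^\ell)\,t^{U\ell}$$
is holonomic by Lemma \ref{lem:ct} and \S\ref{ssec:hol}.
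\end{proof}

\section{Analytic continuation with small denominators}\label{sec:cont}

\subsection{Statement of the result at the point $1/b$}

Fix an integer $b\ge2$. Let $\Sm_b$ be the set of $\xi\in\C$ such that, for any
$r\in(1/b,1)$ and any $\eps>0$, there is a $G$-function $g\in\Q(i)[[z]]$ with
$$g(1/b)=\xi,\qquad\rad(g)\ge r,\qquad\log\den(g)\le\eps .$$
If $\xi$ is real, $g$ can then be chosen in $\Q[[z]]$ (see \S\ref{ssec:hol}). The
aim of this section is the following result.

\begin{theo}\label{theo:5}
For any integer $b\ge2$ we have $\Sm_b=\GG$.
\end{theo}

\begin{lem}\label{lem:pi}
The set $\Sm_b$ is a $\Q(i)$-algebra containing $\pi$ and $1/\pi$.
\end{lem}

\begin{proof}
It is an algebra by \S\ref{ssec:hol}, and it contains $1/\pi$ by Proposition
\ref{prop:per} applied to $1\in\calP_1$. For any $k\ge1$, summing the differences
$\arctan\frac{j+1}k-\arctan\frac jk$ gives
$$\pi=4\sum_{j=0}^{k-1}\arctan u_j,\qquad u_j=\frac k{k^2+j(j+1)}\le\frac1k .$$
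Given $r$, let $N$ be so large that $C_0r^N<1$, and take $k>b^N$. By
\eqref{eq:dig2}, the series $g=4\sum_j\arctan\dig{u_j}$ is holonomic, with
$\rad(g)\ge r$ and $g(1/b)=\pi$. Moreover $d_n(g)$ divides
$\lcm(1,\ldots,\lfloor n/N\rfloor)$, so $\log\den(g)\le1/N$ by the prime number
theorem.
\end{proof}

\subsection{Arithmetic of the differential system of a $G$-function}\label{ssec:sys}

Let $F\in\Q[[x]]$ be a non-zero $G$-function of one variable, and let $\mu$ be the
order of its minimal differential equation over $\Q(x)$. The vector
$Y={}^t(F,F',\ldots,F^{(\mu-1)})$ satisfies $Y'=AY$, where $A$ is the companion
matrix. Define $A_0=I$ and $A_{n+1}=A_n'+A_nA$, so that the $n$-th derivative of
any solution is obtained by multiplying it by $A_n$. For a prime $p$, let
$|\cdot|_p$ be the $p$-adic Gauss norm, and let
$R_p=\min(1,\liminf_n|A_n/n!|_p^{-1/n})$ be the generic radius of convergence.

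\begin{theoext}[Chudnovsky, Bombieri, Andr\'e; Dwork, Robba]\label{theo:padic}
We have $\sum_p\log(1/R_p)<\infty$. Moreover, for all but finitely many $p$,
\begin{equation}\label{eq:DR}
|A_n/n!|_p\le(n+\mu)^{\mu-1}R_p^{-n-\mu}\qquad\text{for all }n\ge0 .
\end{equation}
\end{theoext}

The first assertion combines the theorem of the Chudnovskys
\cite[Theorem VIII.1.5]{dgs} with that of Bombieri and Andr\'e
\cite[Theorem VII.2.1]{dgs}; see also \cite[\S1]{FR17}. The second one is a weak
form of the Dwork--Robba bound \cite{DR}, \cite[Theorem IV.3.1]{dgs}, applied in
the generic disk. That bound shows that the first row of $A_s/s!$ has norm at most
$s^{\mu-1}R_p^{-s}$ for $s\ge1$, and the rows of $A_n$ are the first rows of
$A_n,\ldots,A_{n+\mu-1}$.

Let $T\in\Z[x]\setminus\{0\}$ be such that $TA$ has entries in $\Z[x]$, and put
$B_n=T^nA_n$. From $B_{n+1}=TB_n'-nT'B_n+B_nTA$ we see that $B_n$ has entries in
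$\Z[x]$, and that
\begin{equation}\label{eq:Bn}
\deg B_n\le C_2n,\qquad\|B_n\|\le C_2^n\,n!
\end{equation}
for some constant $C_2$. The entries of
$$\Theta(x,t)=\sum_{n\ge0}B_n(x)\frac{t^n}{n!}$$
lie in $\Q[x][[t]]$ and are holonomic. Indeed, if $\mathscr Y$ is a fundamental
matrix near an ordinary point, Taylor's formula gives
$\Theta=\mathscr Y(x+T(x)t)\,\mathscr Y(x)^{-1}$ there. Hence
$$\partial_t\Theta=T\,A(x+Tt)\,\Theta,\qquad
\partial_x\Theta=(1+T't)\,A(x+Tt)\,\Theta-\Theta\,A(x),$$
and the $\C(x,t)$-span of the entries of $\Theta$ is stable under both derivations.

\begin{lem}\label{lem:delta}
For any $\eta>0$ there are integers $M\ge1$ and $U\ge2$ such that the least common
denominator $\delta_n$ of all coefficients of the matrices
$M^\ell B_\ell/\lfloor\ell/U\rfloor!^{\,U}$, $0\le\ell\le n$, satisfies
$\limsup_n\frac1n\log\delta_n\le\eta$.
\end{lem}

\begin{proof}
Choose an integer $p_0$ such that \eqref{eq:DR} holds for $p>p_0$ and
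$\sum_{p>p_0}\log(1/R_p)\le\eta/2$. Take $M=p_0!$ and $U\ge\max(2,2\mu/\eta)$. Note
that $\lfloor\ell/U\rfloor!^{\,U}$ divides $\ell!$. No prime $p\le p_0$ divides
$\delta_n$, because $v_p(\ell!)\le\ell$. No prime $p>n/U$ divides $\delta_n$,
because it does not divide $\lfloor\ell/U\rfloor!$ for $\ell\le n$. For the
remaining primes we have $|B_\ell|_p\le|A_\ell|_p$, so the $p$-part of $\delta_n$
is at most $(n+\mu)^{\mu-1}R_p^{-n-\mu}$. There are at most
$(1+o(1))\,n/(U\log n)$ of them. Therefore
$\limsup_n\frac1n\log\delta_n\le(\mu-1)/U+\eta/2\le\eta$.
\end{proof}

\subsection{Transition matrices}

Let $\Gamma$ be a polygonal path with vertices in $\Q(i)$, which avoids the zeros
of $T$. Let $\calM_\Gamma$ be the matrix which sends the value of a solution of
$Y'=AY$ at the origin of $\Gamma$ to the value of its continuation at the end of
$\Gamma$.

\begin{prop}\label{prop:trans}
The entries of $\calM_\Gamma$ belong to $\Sm_b$.
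\end{prop}

\begin{proof}
Let $r\in(1/b,1)$ and $\eps>0$. Apply Lemma \ref{lem:delta} with
$\eta=\eps/(3\log b)$, and then Proposition \ref{prop:omega} with the resulting
$U$. This fixes $M$, $U$, $(\delta_n)$, $(\Omega_n)$ and $C_1$. Only now do we
choose a large integer $N$; the constants $C_3$ and $C_4$ below do not depend on it.

Cutting the edges of $\Gamma$ into equal parts, we find an integer $C_3$ and
consecutive points $x_0,\ldots,x_k\in\Q(i)$ which subdivide $\Gamma$ into
$k=C_3b^N$ segments, in such a way that
$$u_j=\frac{x_{j+1}-x_j}{M\,T(x_j)}\in\Q(i)\quad\text{ satisfies }\quad|u_j|<b^{-N}.$$
For $0\le j<k$, consider the following matrix over $\Q(i)[[z]]$:
\begin{equation}\label{eq:Psi}
\Psi_j=\sum_{n\ge0}\Omega_n\,\frac{B_n(\dig{x_j})}{n!}\,\big(M\dig{u_j}\big)^n .
\end{equation}

\noindent a) \emph{Holonomy.} The series $\dig{x_j}$ and $\dig{u_j}$ are rational
functions, and the latter has no constant term. Translating $x$ by the constant
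term of $\dig{x_j}$ and substituting, we see that $\Theta(\dig{x_j},t)$ is
holonomic in $(z,t)$. We obtain $\Psi_j$ from it by taking the Hadamard product
with $\sum_n\Omega_nt^n$ with respect to $t$, and substituting $t=M\dig{u_j}$. So
the entries of $\Psi_j$ are holonomic.

\medskip

\noindent b) \emph{Convergence and value.} By \eqref{eq:dig1}, $\|\dig{x_j}\|$ is
bounded independently of $N$ and $j$. So \eqref{eq:Bn} gives
$\|B_n(\dig{x_j})\|\le C_4^n\,n!$. By \eqref{eq:dig2}, the $n$-th term of
\eqref{eq:Psi} has norm at most $C_1(C_0C_1C_4Mr^N)^n$. For large $N$ we deduce
that $\rad(\Psi_j)\ge r$, and that we may evaluate termwise:
$$\Psi_j(1/b)=\pi^{1-U}\sum_{n\ge0}A_n(x_j)\frac{(x_{j+1}-x_j)^n}{n!}
=\pi^{1-U}\calM_{[x_j,x_{j+1}]}.$$
The last equality holds because, for large $N$, the segments are shorter than the
distance from $\Gamma$ to the zeros of $T$.

\medskip

\noindent c) \emph{Denominators.} By Proposition \ref{prop:omega}$(iii)$ and
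\eqref{eq:dig2}, the $n$-th term of \eqref{eq:Psi} is the product of
$M^nB_n(\dig{x_j})/\lfloor n/U\rfloor!^{\,U}$ by an element of $z^{Nn}\Z[i][[z]]$.
Since $\dig{x_j}\in\Z[i][[z]]$, it follows that $d_\ell(\Psi_j)$ divides
$\delta_{\lfloor\ell/N\rfloor}$ for all $\ell$ and $j$.

\medskip

Now let $\Psi=\Psi_{k-1}\cdots\Psi_0$. By c) and Lemma \ref{lem:prod},
$$\log\den(\Psi)\le(1+\log C_3+N\log b)\,\frac\eta N\le\frac\eps2$$
if $N$ is large enough. By a) and b), the entries of $\Psi$ are $G$-functions,
$\rad(\Psi)\ge r$ and $\Psi(1/b)=\pi^{-k(U-1)}\calM_\Gamma$. With $N$ now fixed,
Lemma \ref{lem:pi} provides a $G$-function $g$ such that $g(1/b)=\pi^{k(U-1)}$,
$\rad(g)\ge r$ and $\log\den(g)\le\eps/2$. The entries of $g\Psi$ have the required
properties.
\end{proof}

\subsection{Proof of Theorem \ref{theo:5}}

Clearly $\Sm_b\subset\GG$. For the converse, Theorem \ref{theo:FR} and Lemma
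\ref{lem:pi} reduce us to a number $\xi=f(1)\neq0$, where $f\in\Q[[x]]$ is a
$G$-function with $\rad(f)>3$. As $1$ may be a singularity of the differential
equation of $f$, we recover $\xi$ as a residue. We apply \S\ref{ssec:sys} to the
$G$-function
$$F(x)=\int_0^x\frac{f(t)}{t-1}\,\dd t .$$
Let $r\in(1/b,1)$ and $\eps>0$. The $G$-functions $F^{(j)}(z^N)$ converge for
$|z|<1$, and $\log\den(F^{(j)}(z^N))=\frac1N\log\den(F^{(j)})$. We fix $N$ so large
that the sum of these numbers over $0\le j<\mu$ is at most $\eps/2$, and that
$T(b^{-N})\ne0$.

Let $\Gamma$ be a closed polygonal path in $|x|<3$, based at $b^{-N}$ and with
vertices in $\Q(i)$, which avoids $1$ and the zeros of $T$ and has winding number
$1$ around the point $1$. Continuation along $\Gamma$ adds $2i\pi\xi$ to $F$. So
$2i\pi\xi$ is the first entry of $(\calM_\Gamma-I)Y(b^{-N})$. By Proposition
\ref{prop:trans} and Lemma \ref{lem:pi}, we get
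$$\xi=\sum_{j=0}^{\mu-1}\varpi_j\,F^{(j)}(b^{-N})\qquad\text{with }\varpi_j\in\Sm_b .$$
Write $\varpi_j=g_j(1/b)$, where $g_j$ is a $G$-function with $\rad(g_j)\ge r$ and
$\log\den(g_j)\le\eps/(2\mu)$. Then $g(z)=\sum_jg_j(z)F^{(j)}(z^N)$ satisfies
$g(1/b)=\xi$, $\rad(g)\ge r$ and $\log\den(g)\le\eps$. Hence $\xi\in\Sm_b$. \qed

\section{Proof of Theorems \ref{theo:1}, \ref{theo:2} and \ref{theo:3}}\label{sec:proofs}

\subsection{From the point $1/b$ to arbitrary algebraic points}

\begin{lem}\label{lem:move}
Let $\Sigma$ be as in the definition of a datum, with $\rho_\Sigma<r<1$, and let
$\alpha\in\Sigma$. For any large enough integer $b$, there is an algebraic series
$\varphi_\alpha\in z\Z[[z]]$ with $\|\varphi_\alpha\|\le1/2$, which takes the value
$1/b$ at $\alpha$ and $\overline\alpha$ and vanishes at the other points of
$\Sigma$.
\end{lem}

\begin{proof}
Let $Q\in\Z[z]$ be a polynomial with simple roots which vanishes on $\Sigma$. Put
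$$\chi(z)=\sum_{\beta\in\{\alpha,\overline\alpha\}}\frac1{Q'(\beta)(z-\beta)}
=\sum_{n\ge0}\chi_nz^n\in\R[[z]].$$
The polynomial $Q\chi$ equals $1$ at $\alpha$ and $\overline\alpha$, and $0$ at the
other roots of $Q$. Let $\psi\in\Z[[z]]$ be obtained by rounding each coefficient of
$\chi/b$ to a nearest integer. The $n$-th coefficient of $\psi-\chi/b$ has modulus
at most $\min(1/2,|\chi_n|/b)$. So $\psi-\chi/b$ is holomorphic for $|z|<1$, and
its norm tends to $0$ as $b\to\infty$. Therefore $y=Q\psi\in\Z[[z]]$ is holomorphic
for $|z|<1$, takes the required values on $\Sigma$, and satisfies $\|y\|\le1/4$ if
$b$ is large enough.

It remains to make $y$ algebraic. The series $c=\psi\,(1-by)\in\Z[[z]]$ is
holomorphic for $|z|<1$, since $1-by$ vanishes at the simple poles of $\psi$. We
have $y(1-by)=Qc$. Consider
$$\Phi(Y)=E_2\,Y(1-bY)+Q\,(E_1Y+E_0),$$
where $E_2=1-2by$, $E_1=4bc$ and $E_0=-E_1y-E_2c$ lie in $\calB_{r,0}$. Then
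$\Phi(y)=0$ and $\Phi'(y)=(1-2by)^2+4by(1-by)=1$. Define $\Phi_N$ by truncating
$E_0$, $E_1$, $E_2$ at order $z^N$. Since $Q$ and $y(1-by)$ vanish on $\Sigma$, so
does $\Phi_N(y)$. Lemma \ref{lem:newton} with $\eta=1/4$ gives $\varphi_\alpha$; its
constant term is zero because $\|\varphi_\alpha\|<1$.
\end{proof}

\begin{lem}\label{lem:interp}
Let $(\xi_\alpha)_{\alpha\in\Sigma}$ be a datum, with $\rho_\Sigma<r<1$, and let
$\eps>0$. If all $\xi_\alpha$ lie in $\GG$, there is a $G$-function $g\in\Q[[z]]$
with $\rad(g)\ge r$, $\log\den(g)\le\eps$ and $g(\alpha)=\xi_\alpha$ for all
$\alpha\in\Sigma$. If all $\xi_\alpha$ lie in $\pi^{-n}\calP_n$, there is such a $g$
in $\Z[[z]]$.
\end{lem}

\begin{proof}
Let $\Sigma'$ be the set of $\alpha\in\Sigma$ with non-negative imaginary part. For
$\alpha\in\Sigma'$ write $\xi_\alpha=\xi_{\alpha,0}+\alpha\,\xi_{\alpha,1}$ with
$\xi_{\alpha,j}\in\R$, taking $\xi_{\alpha,1}=0$ if $\alpha$ is real. Both $\GG$ and
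$\pi^{-n}\calP_n$ are $\Qbar$-vector spaces stable under complex conjugation, so the
$\xi_{\alpha,j}$ belong to the same space as $\xi_\alpha$. Fix $b\geq2$ for which
Lemma \ref{lem:move} applies to every $\alpha$. By Theorem \ref{theo:5} in the first
case and Proposition \ref{prop:per} in the second one, and after taking real parts,
there are $G$-functions $g_{\alpha,j}\in\Q[[z]]$ with
$$g_{\alpha,j}(1/b)=\xi_{\alpha,j},\qquad\rad(g_{\alpha,j})\ge2/3,\qquad
\sum_{\alpha,j}\log\den(g_{\alpha,j})\le\eps .$$
In the second case they have integer coefficients. Put
$$g(z)=\sum_{\alpha\in\Sigma'}b\,\varphi_\alpha(z)
\Big(g_{\alpha,0}(\varphi_\alpha(z))+z\,g_{\alpha,1}(\varphi_\alpha(z))\Big).$$
This series is holonomic. Since $|\varphi_\alpha(z)|\le1/2$ for $|z|\le r$, we have
$\rad(g)\ge r$, and $g$ takes the required values on $\Sigma$. Since
$\varphi_\alpha\in z\Z[[z]]$, the integer $d_\ell(g)$ divides
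$\prod_{\alpha,j}d_\ell(g_{\alpha,j})$ for all $\ell$.
\end{proof}

\subsection{Proof of Theorems \ref{theo:2} and \ref{theo:3}}

\begin{proof}[Proof of Theorem \ref{theo:2}]
Let $k$ be a prime number so large that $z\mapsto z^k$ is injective on $\Sigma$, and
that there is an integer $c$ with $R^k<c<D^k$. The points $\alpha^k/c$, with the
values $\xi_\alpha$, form a datum in the open unit disk. Let $g$ be given by Lemma
\ref{lem:interp} for this datum, and put $f(z)=g(z^k/c)$. Then
$f(\alpha)=\xi_\alpha$, and
$$\rad(f)\ge(cr)^{1/k}>R,\qquad\den(f)\le(c\,e^\eps)^{1/k}<D,$$
provided $r$ is close enough to $1$ and $\eps$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:3}]
Ayoub has shown \cite[\S2.2, Proposition 11]{ayoub} that every element of
$\calP[1/\pi]$ can be written as $(2i\pi)^{-\ell}\int_{[0,1]^n}h$, where $\ell\ge0$
and $h$ is holomorphic near the closed unit polydisk and algebraic over
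$\Q(t_1,\ldots,t_n)$. We have $\pi\in\calP_1$, $\calP_n\subset\calP_{n+1}$ and
$\calP_n\calP_{n'}\subset\calP_{n+n'}$. So there are $\ell$ and $n$ such that
$\pi^\ell\xi_\alpha\in\calP_n$ for all $\alpha\in\Sigma$; in the situation of the
last assertion we take $\ell=0$. For $k\ge k_0=n-\ell$, all numbers
$\xi_\alpha/\pi^k$ lie in $\pi^{-(k+\ell)}\calP_{k+\ell}$, and Lemma
\ref{lem:interp} applies.
\end{proof}

\subsection{Proof of Theorem \ref{theo:1}}

The implication $(ii)\Rightarrow(i)$ is the case $\Sigma=\{1\}$ of Theorem
\ref{theo:2}. Conversely, if $f\in\Q[[z]]$ and $f(1)\notin\Q$, then $f$ is not a
rational function. So $(i)\Rightarrow(ii)$ follows from the next proposition. It is
a variant of the P\'olya--Carlson theorem; see \cite{BCNZ} for related criteria.

\begin{prop}\label{prop:opt}
If a $G$-function $f\in\Q[[z]]$ is not a rational function, then
$\den(f)>\rad(f)$.
\end{prop}

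\begin{proof}
Let $R=\rad(f)$. For infinitely many $n$, the $n$-th coefficient of $f$ has modulus
at least $1/d_n(f)$. Hence $R\le\den(f)<\infty$. Assume that $\den(f)=R$.

Let $\Pi\in\Z[z]$, with $\Pi(0)\ne0$, vanish at all non-zero singularities of a
differential equation for $f$ over $\Q(z)$. Let $\calD$ be the complement of the
half-lines $[1,+\infty)\sigma$, where $\sigma$ runs through the roots of $\Pi$ with
$|\sigma|\ge R$. Then $f$ extends holomorphically to $\calD$. Let $K$ be the union
of the circle $|z|=2R$ and the parts of these half-lines inside it. On $K$ we have
$|z|\ge R$, with equality only at roots of $\Pi$. In particular $|z|/R$ is bounded
away from $1$ on the compact set $K\cap\{|\Pi|\ge1\}$. So there is an integer
$q>\deg\Pi$ such that $|\Pi(z)|^{1/q}<|z|/R$ on $K$. By compactness, there are
$\theta<1$ and a contour in $\calD$, close to $K$ and winding once around $0$, on
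which $|\Pi(z)|^{1/q}\le\theta|z|/R$.

For $g\in\Q[[z]]$, let $u_n(g)$ be the coefficient of $z^n$ in
$\Pi^{\lfloor n/q\rfloor}g$. Cauchy's formula on our contour gives
$u_n(f)=O((\theta/R)^n)$. The integers $d_n(f)u_n(f)$ therefore tend to $0$, and
there is $k\geq1$ such that $f$ belongs to
$$V=\{g\in\Q[[z]]:\ u_n(g)=0\text{ for all }n\ge qk\}.$$
If $g\ne0$ vanishes to order exactly $n$ at $0$, then $u_n(g)\ne0$. Hence
$\dim V\le qk$. On the other hand, $V$ contains the $qk$ series $z^j/\Pi^k$,
$0\le j<qk$: for $n\ge qk$, the polynomial $z^j\Pi^{\lfloor n/q\rfloor-k}$ has degree
less than $q\lfloor n/q\rfloor\le n$. They form a basis of $V$, so $f$ is a rational
function, a contradiction.
\end{proof}

\section{Rational approximations with small denominators}\label{sec:approx}

We now prove Theorem \ref{theo:4}, by taking partial sums as in \cite{FR14}.
Multiplying numerator and denominator by the conjugate of the latter, we write
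$\xi=\xi_1/\xi_2$ with non-zero real numbers $\xi_1,\xi_2$, which belong to $\GG$ in
case $(i)$ and to $\calP$ in case $(ii)$.

\medskip

$(i)$ Choose integers $k\ge1$ and $c\geq2$ with $R^k<c<D^k$. By Theorem
\ref{theo:5}, there are $G$-functions $g_1,g_2\in\Q[[z]]$ with
$$g_j(1/c)=\xi_j,\qquad c\rad(g_j)>R^k,\qquad c\den(g_1)\den(g_2)<D^k.$$
Put $A=g_1(z^k/c)/(1-z)$ and $B=g_2(z^k/c)/(1-z)$. The only singularity of $A$ or
$B$ in $|z|\le R$ is a simple pole at $1$, and it disappears in $A-\xi B$. With
$\ell=\lfloor n/k\rfloor$, the integer $c^\ell d_\ell(g_1)d_\ell(g_2)$ is a common
denominator of $a_0,b_0,\ldots,a_n,b_n$. It is at most $D^n$ for large $n$.

\medskip

$(ii)$ Choose $r<1$ with $r>\max(1/2,1/(1+\eps))$. By Theorem \ref{theo:3}, there
are an integer $k$ and $G$-functions $g_1,g_2\in\Z[[z]]$ with $\rad(g_j)\ge r$ and
$g_j(1/2)=\xi_j/\pi^k$. Define integers $a_n$ and $b_n$ by
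$\sum a_nz^n=g_1/(1-2z)$ and $\sum b_nz^n=g_2/(1-2z)$. Then $b_n/2^n$ tends to
$\xi_2/\pi^k\ne0$. Since $\xi g_2-g_1$ vanishes at $1/2$, the series
$\sum(b_n\xi-a_n)z^n$ has radius of convergence at least $r$, which gives the
required bound. \qed

\section{Perspectives}\label{sec:persp}

\subsection{Integer coefficients for all values of $G$-functions}

We have not proved Theorem \ref{theo:3} with $\GG$ in place of $\calP[1/\pi]$. This
would follow from the conjecture $\GG=\calP[1/\pi]$. The method of \S\ref{sec:cont}
leaves two kinds of denominators, each of arbitrarily small exponential growth:
those coming from the factor $(n+\mu)^{\mu-1}$ in \eqref{eq:DR}, and those coming
from large primes with $R_p<1$. It is conjectured that $R_p=1$ for all large $p$
(see \cite[Conjecture 1]{FR17}), but this would only remove the second kind. We also
expect that the power of $\pi$ in Theorem \ref{theo:3} cannot be omitted, already
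for the period $\pi$ itself; we have no proof of this.

\subsection{The irrationality threshold}

Suppose that $A,B\in\Q[[z]]$ are $G$-functions whose first $n$ coefficients have a
common denominator $O(D^n)$, that $\rad(A-\xi B)\ge R$, and that $A-\xi B$ is not a
rational function. If $\xi\in\Q$, Proposition \ref{prop:opt} applied to $A-\xi B$
gives $D>R$. So the existence of such a pair with $D\le R$, the case $D=R$ included,
proves that $\xi$ is irrational. Theorem \ref{theo:4}$(i)$ covers the whole
complementary range $D>R$.

Fischler and Rivoal ask in \cite{FR14} whether every irrational quotient of values
of $G$-functions has an irrationality proof of Ap\'ery's type, that is, with $D<R$.
We do not answer this question. Our results show that approximations with
$D/R$ arbitrarily close to $1$ exist for all such quotients, whatever their
arithmetic nature. To go further, a construction must distinguish rational numbers
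from irrational ones.

\def\refname{Bibliography}
\end{document}
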